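\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\sg}[1]{\|#1\|_{\rm sg}}

\title{Minimax Rates for Sparse Value Functions in High-Dimensional Off-Policy Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the evaluation of a fixed policy in a discounted Markov decision process from $n$ off-policy transitions. The action-value function is a combination of $s$ out of $d$ known features, $d$ may exceed $n$, and no sparsity is imposed on the dynamics. Temporal difference methods with $\ell_1$ regularisation were designed for this situation, but it has remained open whether the off-policy error can be made logarithmic in $d$. We determine the minimax rate for well-conditioned problems with subgaussian features, and show that it has a phase transition in the distribution shift. Below the transition, $s\log(ed/s)$ observations are necessary and sufficient, up to constants. Above it, this number becomes $\sqrt{d\,s\log(ed/s)}$, even under Bellman completeness, with isotropic data and known rewards. One second order cone program attains both rates. Finally, the transition disappears if two independent next states are observed.
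\end{abstract}

\section{Introduction}

We observe $n$ independent copies of a transition $(x,a,r,x',a')$ in a Markov decision process with discount factor $\gamma\in(0,1)$. The state-action pair $(x,a)$ is drawn from a distribution $\nu$, the reward $r$ and the next state $x'$ are generated by the process, and $a'$ is chosen by the policy $\pi$ to be evaluated. Given a known feature map into $\R^d$, write $\phi=\phi(x,a)$ and $\phi'=\phi(x',a')$. If the action-value function is $Q^\pi=\phi(\cdot)^T\theta^*$, the Bellman equation reads
\begin{equation}\label{model}
r=\psi^T\theta^*+\xi,\qquad \psi=\phi-\gamma\phi',\qquad \E[\xi\,|\,x,a]=0 .
\end{equation}
The data are on-policy if $\nu$ is stationary for $\pi$, and off-policy otherwise. The regressor $\psi$ is a noisy version of its conditional mean, and is correlated with $\xi$. Least-squares temporal difference learning (LSTD, \cite{BB96}) therefore uses $\phi$ as an instrument and solves the empirical version of
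\[
A\theta=b,\qquad A=\E[\phi\psi^T],\quad b=\E[\phi r].
\]
We are interested in the case where $\theta^*$ has at most $s$ non-zero components and $d$ may be much larger than $n$.

Without sparsity, LSTD is consistent off-policy when $A$ is invertible. Its error is then of order $\sqrt{d/n}$ up to conditioning factors, see \cite{PKBK23}, and see \cite{AHKJ26} for the coverage parameter involved. This requires $n\gtrsim d$. The hardness results of \cite{WFK21,AJX20,FKSX22} concern problems that are already difficult with a bounded number of features, and do not describe the role of $d$ when $A$ is well conditioned.

An $\ell_1$-regularised version of LSTD is introduced in \cite{KN09}. It is shown in \cite{GLMH11} that, on-policy and at the observed states, its error is of order $\sqrt{s\log d/n}$. For off-policy data, convex procedures are proposed in \cite{PS12,GSLG12}. In particular, the Dantzig-LSTD estimator $\hat\theta^{D}$ of \cite{GSLG12} satisfies, for bounded features and an oracle tuning,
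\begin{equation}\label{dantzig}
|A\hat\theta^{D}-b|_\infty\lesssim(1+|\theta^*|_1)\sqrt{\frac{\log d}{n}} ,
\end{equation}
where $|\cdot|_q$ is the $\ell_q$-norm. When (\ref{dantzig}) is converted into a bound on the value function, a factor polynomial in $d$ appears, even if the span of the features is stable under the Bellman operator. Whether this factor is intrinsic or an artefact of the proof is left open in \cite[Section 4.1]{GSLG12}, where it is conjectured to be an artefact.

Off-policy bounds that are logarithmic in $d$ are obtained in \cite{HDLSW21} for sparse linear Markov decision processes, where
\begin{equation}\label{sparsemdp}
P(x'\,|\,x,a)=\sum_{j\in J}\phi_j(x,a)\,m_j(x'),\qquad |J|\le s .
\end{equation}
See \cite{TNRTM26} for robust versions, and \cite{ZSQW26} for a group Dantzig procedure in sparse additive models. Assumption (\ref{sparsemdp}) is much stronger than sparsity of $\theta^*$: it requires that the whole dynamics be driven by $s$ features. Thus two questions remain.

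\smallskip
\noindent$\bullet$ Is sparsity of the value function enough for a sample size logarithmic in $d$ off-policy? As noted in \cite{HDLSW21}, the analyses of \cite{GLMH11,GSLG12} come with no minimax lower bound. The lower bounds of \cite{HDLSW21} are for the model (\ref{sparsemdp}).

\smallskip
\noindent$\bullet$ If it is not enough, is sparsity of any use? To our knowledge, no estimator is known to be consistent with $n=o(d)$ under invertibility of $A$ alone.

\smallskip
This paper answers both questions for well-conditioned problems with subgaussian features. Let $\kappa$ bound from below the smallest singular value of the whitened matrix $A$, and let $C$ be the distribution shift coefficient. These quantities are defined in Section \ref{sec:assump} and discussed in Section \ref{sec:curv}. We prove that, when $|\theta^*|_2$ is of order one, the minimax $\ell_2$-error is of order
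\begin{equation}\label{rates}
\sqrt{\frac{s\log(ed/s)}{n}}\quad\text{if }\gamma^2C<1+\kappa^2,\qquad
\sqrt{\frac{s\log(ed/s)}{n}\Big(1+\frac dn\Big)}\quad\text{if }\gamma^2C\ge1+3\kappa^2,
\end{equation}
as long as these quantities are below one. In the first regime, which contains the on-policy case, the polynomial factor in $d$ can be removed. In the second one, no estimator can remove it, but sparsity still reduces the sample size from $d$ to $\sqrt{d\,s\log(ed/s)}$.

In Section \ref{sec:conic} we construct a polynomial time estimator that attains both rates in (\ref{rates}) without knowing $C$, $\kappa$ or $|\theta^*|_2$. We also show that the first rate is attainable for every $C$ when two independent next states are available. The factor $1+d/n$ is therefore the exact price, in this model, of the double sampling problem of \cite{Baird95}. Section \ref{sec:lower} contains the lower bounds and states what they leave open. All proofs are in the appendices.

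\section{Assumptions on the decision process}\label{sec:assump}

For a real random variable $U$, let $\sg{U}=\inf\{t>0:\E\exp(U^2/t^2)\le2\}$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\sigma_{\min}$ for the smallest singular value and $\rho$ for the spectral radius. The letter $c$ denotes absolute positive constants that may change from line to line. Set $\Sigma=\E[\phi\phi^T]$ and $\Sigma'=\E[\phi'\phi'^T]$.

{\it
\begin{itemize}
\item[(A1)] $Q^\pi=\phi(\cdot)^T\theta^*$, where $\theta^*$ has at most $s$ non-zero components.
\item[(A2)] For some $K\ge1$ and all unit vectors $h$, the variables $h^T\phi$, $\gamma h^T\phi'$ and $r-\E[r\,|\,x,a]$ have subgaussian norm at most $K$.
\item[(A3)] $\Sigma\succeq I$ and $\sigma_{\min}(\Sigma^{-1/2}A\Sigma^{-1/2})\ge\kappa>0$.
\item[(A4)] $\Sigma'\preceq C\,\Sigma$.
\end{itemize}
}

\noindent The first part of (A3) says that the data cover all directions, and fixes the scale of the features. The second part is the invertibility condition of \cite{PKBK23}. On-policy, (A4) holds with $C=1$ and one can take $\kappa=1-\gamma$. The condition $\gamma^2C<1$ is the usual low distribution shift condition, see \cite{WWSK21,PKBK23}.

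Under (A2) and (A3) we have $I\preceq\Sigma\preceq K^2I$. Hence the $L_2(\nu)$-error of $\phi(\cdot)^T\theta$ lies between $|\theta-\theta^*|_2$ and $K|\theta-\theta^*|_2$, and we state the results for $\theta^*$.

\section{Curvature of the estimating equations}\label{sec:curv}

The analysis of Dantzig-type estimators for instrumental variables rests on lower bounds for $|Ah|_\infty$ over nearly sparse vectors $h$, the sensitivities of \cite{GT11}. For a symmetric positive definite matrix such bounds follow from the smallest eigenvalue. Here $A$ is not symmetric, and it may map a sparse unit vector to a unit vector whose entries are all of order $d^{-1/2}$. What is needed is a positive quadratic form. The next lemma provides three of them. Define
\[
\alpha=\max\Big\{1-\gamma\sqrt C,\ \frac{1+\kappa^2-\gamma^2C}{2}\Big\},\qquad \bar\psi=\E[\psi\,|\,x,a],
\]
and note that $\alpha>0$ if and only if $\gamma^2C<1+\kappa^2$.

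\begin{lemma}\label{lem:curv}
Assume (A3) and (A4). For all $h\in\R^d$,
\[
h^TA^TAh\ge\kappa^2|h|_2^2,\qquad h^T\E[\bar\psi\bar\psi^T]h\ge\kappa^2|h|_2^2 .
\]
If $\alpha>0$, then also $h^TAh\ge\alpha|h|_2^2$.
\end{lemma}

The three matrices are not equally easy to estimate. The matrix $A$ is an expectation of observed quantities, but is positive only for moderate shift. The matrix $\E[\bar\psi\bar\psi^T]$ is always positive, but its natural estimator needs two next states. The matrix $A^TA$ is always positive and can be estimated from the data at hand, but each of its entries is a sum of $d$ products. This is the source of the factor $1+d/n$.

\section{A conic programming estimator}\label{sec:conic}

For $w\in\R^d$, let $|w|_{(s)}$ be the Euclidean norm of the $s$ largest components of $w$ in absolute value. Assume that $n=2m$, discarding one observation if necessary, and split the sample into two halves $I_1$ and $I_2$. Set
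\[
\hat A_j=\frac1m\sum_{i\in I_j}\phi_i\psi_i^T,\quad \hat b_j=\frac1m\sum_{i\in I_j}\phi_ir_i,\qquad
\hat A=\frac{\hat A_1+\hat A_2}2,\quad \hat b=\frac{\hat b_1+\hat b_2}2 .
\]
Let $(\hat\theta,\hat t)$ be a solution of the following problem:
\begin{equation}\label{conic}
\begin{gathered}
\text{minimise }\ |\theta|_1+\sqrt s\,t\ \ \text{ over }(\theta,t)\text{ such that }\ |\theta|_2\le t,\\
|\hat A\theta-\hat b|_{(s)}\le\mu_1(1+t),\qquad
|\hat A_1^T(\hat A_2\theta-\hat b_2)|_{(s)}\le\mu_2(1+t).
\end{gathered}
\end{equation}
Given $\e\in(0,1)$, the tuning constants are
\begin{equation}\label{tuning}
\mu_1=c_*K^2\sqrt{\frac\ell n},\qquad \mu_2=c_*K^4\sqrt{\frac\ell n\Big(1+\frac dn\Big)},\qquad \ell=s\log\frac{ed}s+\log\frac1\e,
\end{equation}
where $c_*$ is a large enough absolute constant.

A solution exists, since $(0,t)$ is feasible for large $t$ and the objective is coercive on the feasible set. For $\tau>0$, the constraint $|w|_{(s)}\le\tau$ holds if and only if there are $y_0,\dots,y_d\ge0$ with $w_j^2\le\tau(y_0+y_j)$ for $1\le j\le d$ and $sy_0+y_1+\dots+y_d\le\tau$. Thus (\ref{conic}) is a second order cone program. It is convex although $\hat A$ and $\hat A_1^T\hat A_2$ need not be positive.

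The penalised variable $t$, which lets the tolerance grow with the unknown $|\theta^*|_2$, is taken from the errors-in-variables estimator of \cite{BRT17}; a related device appears in \cite{GT11}. Multiplying the residual of one half of the sample by the matrix of the other half is in the spirit of split-sample instrumental variables \cite{AK95}.

\begin{theorem}\label{th:upper}
Assume (A1)--(A4) and $n\ge18\ell$. With probability at least $1-\e$,
\begin{equation}\label{up1}
|\hat\theta-\theta^*|_2\le\frac{cK^4}{\kappa^2}\sqrt{\frac\ell n\Big(1+\frac dn\Big)}\,(1+|\theta^*|_2),
\end{equation}
and $|\hat\theta-\theta^*|_1\le3\sqrt s\,|\hat\theta-\theta^*|_2$. If $\gamma^2C<1+\kappa^2$, then on the same event
\begin{equation}\label{up2}
|\hat\theta-\theta^*|_2\le\frac{cK^2}{\alpha}\sqrt{\frac\ell n}\,(1+|\theta^*|_2).
\end{equation}
\end{theorem}

We make three comments. First, the procedure uses only $\e$ and upper bounds on $s$ and $K$, so it adapts to the regime. Second, Bellman completeness is not assumed. Third, the relative error in (\ref{up1}) tends to zero as soon as $n/\sqrt{d\ell}\to\infty$, which allows $n=o(d)$ whenever $\ell=o(d)$.

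Suppose now that each transition comes with a second next pair, having the same conditional law as $(x',a')$ given $(x,a)$ and conditionally independent of $(r,x',a')$. Let $\tilde\phi'$ be its feature vector and $\tilde\psi=\phi-\gamma\tilde\phi'$. Define $\tilde\theta$ by (\ref{conic}), with the two residual constraints replaced by
\[
\Big|\frac1n\sum_{i=1}^n\tilde\psi_i(\psi_i^T\theta-r_i)\Big|_{(s)}\le\mu_1(1+t).
\]

\begin{theorem}\label{th:double}
Assume (A1)--(A3) and $n\ge18\ell$. Whatever the distribution shift, with probability at least $1-\e$,
\[
|\tilde\theta-\theta^*|_2\le\frac{cK^2}{\kappa^2}\sqrt{\frac\ell n}\,(1+|\theta^*|_2).
\]
\end{theorem}

\section{Lower bounds valid for all estimators}\label{sec:lower}

Let $\mathcal P$ be the class of evaluation problems satisfying (A1)--(A4) and $|\theta^*|_2\le R$. We prove the lower bounds on the subclass $\mathcal P_0$ of problems that also satisfy the following assumption.

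{\it
\begin{itemize}
\item[(A5)] States and actions lie in $\R^d$, $\phi(x,a)=a$ and $\pi(x)=x$. Under $\nu$, we have $a=x\sim\mathcal N(0,I)$. The reward is $r=w^Ta$. The next state is $Ma$ plus independent centered Gaussian noise, and $\rho(\gamma M)<1$.
\end{itemize}
}

\noindent These problems are favourable in several respects. The design is isotropic and known. Bellman completeness holds for $\pi$, since $\E[r+\gamma h^T\phi'\,|\,x,a]=(w+\gamma M^Th)^T\phi$ for all $h$. The condition $\rho(\gamma M)<1$ is the stability condition under which fitted $Q$-iteration converges \cite{PKBK23}. Moreover, $w$ is fixed within each family used in the proofs, so the estimator may be given the reward function. Finally, rewards and transitions do not depend on $x$. The experiment is therefore unchanged if the data form a single trajectory of the known behaviour policy that draws its actions from $\mathcal N(0,I)$.

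Throughout this section we assume that
\begin{equation}\label{range}
\tfrac12\le\gamma<1,\qquad 0<\kappa\le\tfrac1{25},\qquad K\ge2,\qquad C\ge1,\qquad d\ge d_0,\qquad 2\le s\le d,
\end{equation}
where $d_0$ is an absolute constant. Infima are taken over all estimators.

\begin{theorem}\label{th:lower}
Assume (\ref{range}). For all $R>0$ and $n\ge1$,
\begin{equation}\label{low1}
\inf_{\hat T}\sup_{\mathcal P_0}\PP\bigg[|\hat T-\theta^*|_2\ge cR\min\bigg\{1,\sqrt{\frac{s\log(ed/s)}n}\bigg\}\bigg]\ge\frac14 .
\end{equation}
If $\gamma^2C\ge1+3\kappa^2$, then
\begin{equation}\label{low2}
\inf_{\hat T}\sup_{\mathcal P_0}\PP\bigg[|\hat T-\theta^*|_2\ge cR\min\bigg\{1,\sqrt{\frac{s\log(ed/s)}n\Big(1+\frac dn\Big)}\bigg\}\bigg]\ge\frac14 .
\end{equation}
If in addition $\kappa\ge3(1-\gamma)$, then (\ref{low2}) remains true over the problems with $\rho(M)<1$.
\end{theorem}

The obstruction in (\ref{low2}) does not come from variable selection. It persists when the support is known and only one value is to be estimated. Let $e_2$ be the second vector of the canonical basis.

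\begin{theorem}\label{th:value}
Assume (\ref{range}) and $\gamma^2C\ge1+3\kappa^2$. Let $\mathcal P_1$ be the set of problems in $\mathcal P_0$ such that $\theta^*$ is supported on the first two coordinates. For all $R>0$ and $n\ge1$,
\[
\inf_{\hat T}\sup_{\mathcal P_1}\PP\Big[|\hat T-Q^\pi(e_2,e_2)|\ge cR\min\Big\{1,\frac{\sqrt d}n\Big\}\Big]\ge\frac14 .
\]
\end{theorem}

Let $r_n^*$ be the infimum of the radii $r$ such that some estimator satisfies $\PP[|\hat T-\theta^*|_2>r]\le1/8$ over all of $\mathcal P$. We combine Theorem \ref{th:lower} with Theorem \ref{th:upper} for $\e=1/8$, using the estimator $\hat T=0$ when the rate is of order $R$.

\begin{cor}\label{cor}
Assume (\ref{range}) and $R\ge1$, and write $L=s\log(ed/s)$. Up to factors depending only on $\gamma$, $\kappa$, $K$ and $C$,
\[
r_n^*\asymp
\begin{cases}
R\min\big\{1,\sqrt{L/n}\big\}&\text{if }\gamma^2C<1+\kappa^2,\\[2pt]
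R\min\big\{1,\sqrt{L/n}+\sqrt{dL}/n\big\}&\text{if }\gamma^2C\ge1+3\kappa^2 .
\end{cases}
\]
In particular, a small relative error $\delta$ requires a number of transitions of order $L/\delta^2$ in the first case, and $L/\delta^2+\sqrt{dL}/\delta$ in the second case.
\end{cor}

Here is the mechanism behind (\ref{low2}). On a block of candidate features, the dynamics multiply each feature by exactly $1/\gamma$. The Bellman equation restricted to this block then says nothing about the corresponding coefficients. They are identified only through a dense random coupling with the remaining features. The same coupling, acting in the opposite direction, makes the process stable. The covariance of the transition noise is chosen to cancel the trace left by the coupling in any single transition, so that only pairs of transitions are informative.

Thresholds of order $\sqrt d$ are familiar from regression with many weak instruments \cite{CS05,MS22} and from signal detection \cite{ITV10}. What has to be shown here is that such a threshold occurs in a stable and Bellman complete decision process, as soon as the curvature bound of Lemma \ref{lem:curv} fails by a constant factor. As in the lower bound of \cite{BRT17}, one large fixed coordinate of $\theta^*$ is used to make the noise proportional to $R$.

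The results have three limitations. We do not locate the transition inside the window $1+\kappa^2\le\gamma^2C<1+3\kappa^2$. We do not claim that the dependence on $\kappa$, $\alpha$ and $K$ is optimal. Finally, our hard instances have Gaussian features, whereas the question in \cite{GSLG12} was phrased for finite state spaces and the sup-norm.

\section*{Appendix A. Deviation bounds}

Let $\mathcal U$ be the set of unit vectors with at most $s$ non-zero components. Then $|w|_{(s)}=\max_{u\in\mathcal U}u^Tw$. For a matrix $E$, set $\|E\|_{(s)}=\max_{u,v\in\mathcal U}u^TEv$.

\begin{lemma}\label{lem:dev}
Assume (A1), (A2) and $n\ge18\ell$. If $c_*$ is large enough, then with probability at least $1-\e$,
\begin{align}
\|\hat A-A\|_{(s)}&\le\mu_1, & |\hat A\theta^*-\hat b|_{(s)}&\le\mu_1(1+|\theta^*|_2),\label{dev1}\\
\|\hat A_1^T\hat A_2-A^TA\|_{(s)}&\le\mu_2, & |\hat A_1^T(\hat A_2\theta^*-\hat b_2)|_{(s)}&\le\mu_2(1+|\theta^*|_2).\label{dev2}
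\end{align}
In the setting of Theorem \ref{th:double}, (\ref{dev1}) holds with probability at least $1-\e$ when $\hat A$, $\hat b$ and $A$ are replaced by $n^{-1}\sum_i\tilde\psi_i\psi_i^T$, $n^{-1}\sum_i\tilde\psi_ir_i$ and $\E[\bar\psi\bar\psi^T]$.
\end{lemma}

\begin{proof}
Since $\E[\xi\,|\,x,a]=0$, we have
\[
\xi=(r-\E[r\,|\,x,a])+\gamma(\phi'-\E[\phi'\,|\,x,a])^T\theta^* .
\]
Hence $\sg{\xi}\le2K(1+|\theta^*|_2)$. Also $\sg{h^T\psi}\le2K|h|_2$ for all $h$, and $\|A\|\le2K^2$ by the Cauchy--Schwarz inequality. We use Bernstein's inequality in the following form \cite[Sections 2.7 and 2.8]{Ver18}. If $(U_i,V_i)$, $i=1,\dots,k$, are i.i.d.\ and $0<y\le k$, then with probability at least $1-2e^{-y}$,
\begin{equation}\label{bern}
\Big|\frac1k\sum_{i=1}^kU_iV_i-\E[U_1V_1]\Big|\le c\,\sg{U_1}\sg{V_1}\sqrt{y/k}.
\end{equation}

Choose a $1/4$-net of cardinality at most $9^s$ in the unit sphere of each $s$-dimensional coordinate subspace, and let $\mathcal V$ be the union of these nets. Then $|\mathcal V|\le(9ed/s)^s$, and
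\[
|w|_{(s)}\le2\max_{u\in\mathcal V}|u^Tw|,\qquad \|E\|_{(s)}\le2\max_{u,v\in\mathcal V}|u^TEv| .
\]
Take $y=2\log|\mathcal V|+\log(12/\e)$. Then $y\le9\ell\le m$.

For $u,v\in\mathcal V$, apply (\ref{bern}) to the pairs $(u^T\phi_i,v^T\psi_i)$ and $(u^T\phi_i,\xi_i)$. Since $\hat b-\hat A\theta^*=n^{-1}\sum_i\phi_i\xi_i$ and $\E[\phi\xi]=0$, this gives (\ref{dev1}).

To prove (\ref{dev2}), we first bound $|\hat A_1u|_2$. If $U_1,\dots,U_m$ are independent with $\sg{U_i}\le1$, Markov's inequality gives $\PP[\sum_iU_i^2>z]\le2^me^{-z}$. Let $\Phi$ be the matrix with rows $\phi_i^T$, $i\in I_1$. Taking $z=2m+2d$ and a $1/2$-net of the unit sphere of $\R^d$ with at most $5^d$ points, we get $\|\Phi\|^2\le8K^2(m+d)$ with probability at least $1-e^{-m}$. Taking $z=2m$, we get $\sum_{i\in I_1}(u^T\psi_i)^2\le8K^2m$ with probability at least $1-e^{-m}$ for each $u\in\mathcal V$. On these events,
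\begin{equation}\label{A1u}
|\hat A_1u|_2\le\frac1m\|\Phi\|\Big(\sum_{i\in I_1}(u^T\psi_i)^2\Big)^{1/2}\le8K^2\sqrt{1+d/m}.
\end{equation}
Now write
\begin{align*}
u^T(\hat A_1^T\hat A_2-A^TA)v&=(\hat A_1u)^T(\hat A_2-A)v+(Av)^T(\hat A_1-A)u,\\
u^T\hat A_1^T(\hat b_2-\hat A_2\theta^*)&=\frac1m\sum_{i\in I_2}(\hat A_1u)^T\phi_i\,\xi_i .
\end{align*}
Conditionally on the first half of the sample, (\ref{bern}) bounds the first term of the first line by $cK^2|\hat A_1u|_2\sqrt{y/m}$. It bounds the second line by the same quantity times $1+|\theta^*|_2$. The remaining term is at most $cK^4\sqrt{y/m}$, by (\ref{bern}) and $|Av|_2\le2K^2$. Together with (\ref{A1u}), this gives (\ref{dev2}).

We have used (\ref{bern}) at most $5|\mathcal V|^2$ times, and excluded at most $2|\mathcal V|^2$ further events of probability $e^{-m}\le e^{-y}$. The total probability of failure is at most $12|\mathcal V|^2e^{-y}=\e$.

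For the last claim, conditional independence gives $\E[\tilde\psi\psi^T]=\E[\bar\psi\bar\psi^T]$ and $\E[\tilde\psi\xi]=0$. The proof of (\ref{dev1}) then applies with $\tilde\psi_i$ in place of $\phi_i$.
\end{proof}

\section*{Appendix B. Proofs of Theorems \ref{th:upper} and \ref{th:double}}

\begin{proof}[Proof of Lemma \ref{lem:curv}]
By (A3) we have $|\Sigma^{-1/2}Ah|_2^2\ge\kappa^2h^T\Sigma h\ge\kappa^2|h|_2^2$, and $|Ah|_2\ge|\Sigma^{-1/2}Ah|_2$. This proves the first bound. The components of $\Sigma^{-1/2}\phi$ are orthonormal in $L_2$, and $\E[\phi\,\bar\psi^Th]=Ah$. Hence Jensen's and Bessel's inequalities give
\[
\E(\psi^Th)^2\ge\E(\bar\psi^Th)^2\ge|\Sigma^{-1/2}Ah|_2^2\ge\kappa^2h^T\Sigma h,
\]
which proves the second bound. Finally, let $f=h^T\phi$ and $f'=h^T\phi'$. Then
\[
2h^TAh=2\,\E[f(f-\gamma f')]=\E(f-\gamma f')^2+\E f^2-\gamma^2\E f'^2\ge(\kappa^2+1-\gamma^2C)\,h^T\Sigma h .
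\]
The Cauchy--Schwarz inequality also gives $h^TAh\ge(1-\gamma\sqrt C)\,h^T\Sigma h$. The third bound follows since $\Sigma\succeq I$.
\end{proof}

The next lemma is deterministic. Its first step follows \cite{BRT17}.

\begin{lemma}\label{lem:det}
Let $\theta^*$ have at most $s$ non-zero components. Let $(\hat\theta,\hat t)$ minimise $|\theta|_1+\sqrt s\,t$ over a set that contains $(\theta^*,|\theta^*|_2)$, and all of whose points satisfy
\[
|\theta|_2\le t,\qquad|\hat\Gamma\theta-\hat g|_{(s)}\le\mu(1+t).
\]
Suppose that $\|\hat\Gamma-\Gamma\|_{(s)}\le\mu$, where $h^T\Gamma h\ge\beta|h|_2^2$ for all $h$ and some $\beta>0$. Then $\Delta=\hat\theta-\theta^*$ satisfies
\[
|\Delta|_1\le3\sqrt s\,|\Delta|_2,\qquad|\Delta|_2\le\frac{120\,\mu}{\beta}\,(1+|\theta^*|_2).
\]
\end{lemma}

\begin{proof}
Let $J$ be the support of $\theta^*$. By optimality,
\begin{equation}\label{opt}
|\hat\theta|_1+\sqrt s\,\hat t\le|\theta^*|_1+\sqrt s\,|\theta^*|_2 .
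\end{equation}
Since $|\hat\theta|_1\ge|\theta^*|_1-|\Delta_J|_1+|\Delta_{J^c}|_1$, it follows that
\[
|\Delta_{J^c}|_1+\sqrt s\,(\hat t-|\theta^*|_2)\le|\Delta_J|_1\le\sqrt s\,|\Delta|_2 .
\]
Thus $\hat t\le|\theta^*|_2+|\Delta|_2$. Using $\hat t\ge|\hat\theta|_2\ge|\theta^*|_2-|\Delta|_2$, we also get $|\Delta_{J^c}|_1\le2\sqrt s\,|\Delta|_2$, and hence $|\Delta|_1\le3\sqrt s\,|\Delta|_2$.

Sort the components of $\Delta$ by decreasing absolute value and cut them into consecutive blocks $\Delta^1,\Delta^2,\dots$ of size $s$. Then
\[
\sum_j|\Delta^j|_2\le|\Delta|_2+|\Delta|_1/\sqrt s\le4|\Delta|_2 .
\]
Consequently, $\Delta^T\hat\Gamma\Delta\le4|\Delta|_2|\hat\Gamma\Delta|_{(s)}$ and $|\Delta^T(\hat\Gamma-\Gamma)\Delta|\le16\mu|\Delta|_2^2$. Both $(\hat\theta,\hat t)$ and $(\theta^*,|\theta^*|_2)$ are feasible, so that
\[
|\hat\Gamma\Delta|_{(s)}\le\mu(1+\hat t)+\mu(1+|\theta^*|_2)\le2\mu(1+|\theta^*|_2)+\mu|\Delta|_2 .
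\]
Combining these bounds yields
\[
\beta|\Delta|_2^2\le8\mu(1+|\theta^*|_2)|\Delta|_2+20\mu|\Delta|_2^2 .
\]
If $\mu\le\beta/40$, this gives $|\Delta|_2\le16\mu(1+|\theta^*|_2)/\beta$. If $\mu>\beta/40$, we use instead (\ref{opt}) and $|\theta^*|_1\le\sqrt s\,|\theta^*|_2$. They give $|\hat\theta|_2\le\hat t\le2|\theta^*|_2$, so that $|\Delta|_2\le3|\theta^*|_2\le120\mu|\theta^*|_2/\beta$.
\end{proof}

We can now prove the two theorems. On the event of Lemma \ref{lem:dev}, the pair $(\theta^*,|\theta^*|_2)$ is feasible for (\ref{conic}). By Lemma \ref{lem:curv}, we may apply Lemma \ref{lem:det} with
\[
(\hat\Gamma,\hat g,\Gamma,\mu,\beta)=(\hat A_1^T\hat A_2,\ \hat A_1^T\hat b_2,\ A^TA,\ \mu_2,\ \kappa^2),
\]
which gives (\ref{up1}) and the $\ell_1$ bound. If $\alpha>0$, we may also apply it with $(\hat A,\hat b,A,\mu_1,\alpha)$, which gives (\ref{up2}). Theorem \ref{th:double} follows in the same way from the last claim of Lemma \ref{lem:dev}, with $\Gamma=\E[\bar\psi\bar\psi^T]$, $\mu=\mu_1$ and $\beta=\kappa^2$. \qed

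\section*{Appendix C. Proofs of Theorems \ref{th:lower} and \ref{th:value}}

Under (A5), the discounted sum of rewards converges absolutely in $L_1$ because $\rho(\gamma M)<1$, and $Q^\pi(x,a)=\sum_{t\ge0}\gamma^tw^TM^ta$. Therefore
\begin{equation}\label{lin}
\Sigma=I,\qquad A=(I-\gamma M)^T,\qquad A\theta^*=w .
\end{equation}
A centered Gaussian variable with variance at most $3/2$ has subgaussian norm at most $2$. Hence (A2) holds whenever $\gamma^2\Sigma'\preceq\frac32I$.

Set $p=\lfloor d/4000\rfloor$ and $q=d-1-p$, so that $q\ge3600p$ for $d\ge d_0$. We write actions as $a=(a_0,u,z)\in\R\times\R^p\times\R^q$. For $v\in\R^p$ with $|v|_2\le1/100$, let
\[
\theta_v=\frac R2\,(1,v,0).
\]
Then $|\theta_v|_2\le R$. We construct two families of problems with $\theta^*=\theta_v$, and write $\mathcal K$ for the Kullback--Leibler divergence.

\subsection*{An on-policy family}

Let $r=Ra_0/2$. Given a standard Gaussian vector $(g_0,g)\in\R\times\R^{d-1}$ independent of $a$, let
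\[
x'=\Big(\gamma^{-1}v^Tu+\sqrt{1-|v|_2^2/\gamma^2}\;g_0,\ g\Big).
\]
Under $\nu$ we have $x'\sim\mathcal N(0,I)$, so the data are on-policy and (A4) holds with $C=1$. Here $M^2=0$ and $\|\gamma M\|=|v|_2$. By (\ref{lin}), $\theta^*=w+\gamma M^Tw=\theta_v$ and $\sigma_{\min}(A)\ge1-|v|_2\ge\kappa$. The problem thus belongs to $\mathcal P_0$ when $v$ has at most $s-1$ non-zero components. The law $P_v$ of the sample satisfies
\begin{equation}\label{kl1}
\mathcal K(P_v,P_0)=-\frac n2\log\big(1-|v|_2^2/\gamma^2\big)\le4n|v|_2^2 .
\end{equation}

\subsection*{An off-policy family}

Let $\eta=\kappa/0.98$, so that $\eta\le0.041$. For a $p\times q$ matrix $G$, define
\[
B=\begin{pmatrix}1&0&-v^TG\\0&0&G\\0&-G^T&I_q\end{pmatrix},\qquad
D_v=\begin{pmatrix}|v|_2^2&-v^T\\-v&0\end{pmatrix},\qquad
N_v=\frac18I_d-\frac94\begin{pmatrix}D_v&0\\0&0\end{pmatrix}.
\]
Since $\|D_v\|\le|v|_2+|v|_2^2\le0.0101$, we have $0.1\,I\preceq N_v\preceq0.15\,I$. Consider the problem
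\begin{equation}\label{hard}
r=\frac{\eta R}2\,a_0,\qquad\gamma x'=(I-\eta B)a+\eta\zeta,\qquad\zeta\sim\mathcal N(0,N_v).
\end{equation}
Let $\mathcal E$ be the set of matrices $G$ whose $p$ singular values lie in $[1.45,1.55]$.

\begin{lemma}\label{lem:class}
Assume (\ref{range}) and $\gamma^2C\ge1+3\kappa^2$. Let $G\in\mathcal E$, and let $v$ have at most $s-1$ non-zero components and satisfy $|v|_2\le1/100$. Then the problem (\ref{hard}) belongs to $\mathcal P_0$, and $\theta^*=\theta_v$. If $\kappa\ge3(1-\gamma)$, then $\rho(M)<1$.
\end{lemma}

\begin{proof}
We have $\gamma M=I-\eta B$ and $A=\eta B^T$. When $v=0$, the singular value decomposition of $G$ shows that $B$ is orthogonally similar to a direct sum of scalar blocks equal to $1$ and of blocks
\[
\begin{pmatrix}0&\sigma\\-\sigma&1\end{pmatrix},\qquad\sigma\in[1.45,1.55].
\]
Such a block has eigenvalues $\frac12\pm i\sqrt{\sigma^2-1/4}$ and singular values $(\sqrt{1+4\sigma^2}\pm1)/2\ge1$.

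\smallskip\noindent{\it Stability.} The matrix $B$ is block triangular with respect to the first coordinate, so its eigenvalues do not depend on $v$. The squared moduli of the eigenvalues of $\gamma M$ are therefore $(1-\eta)^2$ and $1-\eta+\eta^2\sigma^2$. All of them are at most $1-0.9\eta<1$. If $\kappa\ge3(1-\gamma)$, then $1-0.9\eta<\gamma^2$, which gives $\rho(M)<1$.

\smallskip\noindent{\it Invertibility.} Passing from $0$ to $v$ changes $B$ by a matrix of norm $|G^Tv|_2\le0.0155$. Hence $\sigma_{\min}(A)\ge0.98\,\eta=\kappa$, and (A3) holds.

\smallskip\noindent{\it Value function.} For $h=(h_0,h_1,h_2)\in\R\times\R^p\times\R^q$,
\begin{equation}\label{BT}
B^Th=\big(h_0,\ -Gh_2,\ G^T(h_1-h_0v)+h_2\big).
\end{equation}
In particular $A\theta_v=\frac{\eta R}2(1,0,0)=w$. By (\ref{lin}), $\theta^*=\theta_v$, and (A1) holds.

\smallskip\noindent{\it Distribution shift.} Let $\omega^2=h_0^2+|h_2|_2^2$. By (\ref{BT}),
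\[
h^TBh=\omega^2-h_0v^TGh_2\ge0.99\,\omega^2,\qquad|B^Th|_2\le1.55\,|h_1|_2+2\omega .
\]
The inequality $(y+y')^2\le1.1y^2+11y'^2$ gives $|B^Th|_2^2\le2.65|h_1|_2^2+44\omega^2$. Since $44\eta\le1.98$, we obtain
\[
|(I-\eta B)^Th|_2^2=|h|_2^2-2\eta\,h^TBh+\eta^2|B^Th|_2^2\le(1+2.65\eta^2)|h|_2^2 .
\]
Adding the noise covariance $\eta^2N_v$, we find
\[
\gamma^2\Sigma'\preceq(1+2.8\eta^2)I\preceq(1+3\kappa^2)I .
\]
This proves (A4) and (A2).
\end{proof}

We now draw $G$ at random, with i.i.d.\ $\mathcal N(0,9/(4q))$ entries. The singular values of a $p\times q$ standard Gaussian matrix lie within $\sqrt p+y$ of $\sqrt q$ with probability at least $1-2e^{-y^2/2}$, see \cite[Theorem II.13]{DS01}. Since $\sqrt p\le\sqrt q/60$, the choice $y=\sqrt q/60$ gives
\begin{equation}\label{Ec}
\PP[G\notin\mathcal E]\le2e^{-q/7200}\le1/8
\end{equation}
for $d\ge d_0$. Let $\bar P_v$ be the law of $n$ transitions from (\ref{hard}), when $G$ is drawn once from this Gaussian distribution, with no conditioning on $\mathcal E$.

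\begin{lemma}\label{lem:kl}
For $|v|_2\le1/100$, we have $\mathcal K(\bar P_v,\bar P_0)\le2025\,n^2|v|_2^2/q$.
\end{lemma}

\begin{proof}
The actions $a_i=(a_{0i},u_i,z_i)$ have the same law under both measures, and determine the rewards. Given the actions, observing $x_i'$ is equivalent to observing
\[
Y_i=\eta^{-1}(a_i-\gamma x_i')-(a_{0i},0,z_i)=(L_vGz_i,\ -G^Tu_i)-\zeta_i,\qquad L_v=\begin{pmatrix}-v^T\\I_p\end{pmatrix}.
\]
This expression is linear in $(G,\zeta_1,\dots,\zeta_n)$. Hence, given the actions, $(Y_1,\dots,Y_n)$ is a centered Gaussian vector. Its covariance matrix $\Omega_v$ satisfies $\Omega_v\succeq0.1\,I$, because $N_v\succeq0.1\,I$.

Split $Y_i=(Y_i^1,Y_i^2)\in\R^{1+p}\times\R^q$. Conditionally on the actions,
\begin{align*}
{\rm Cov}(Y_i^1,Y_j^1)&=\frac94\,\frac{z_i^Tz_j}q\,L_vL_v^T+\mathbf 1_{\{i=j\}}\Big(\frac18I-\frac94D_v\Big),\\
{\rm Cov}(Y_i^1,Y_j^2)&=-\frac9{4q}\,L_vu_jz_i^T,
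\end{align*}
and ${\rm Cov}(Y_i^2,Y_j^2)$ does not depend on $v$. Note that $L_vL_v^T-L_0L_0^T=D_v$. Therefore
\[
\|\Omega_v-\Omega_0\|_F^2=\frac{81}{16}\sum_{i,j=1}^n\bigg\{\Big(\frac{z_i^Tz_j}q-\mathbf 1_{\{i=j\}}\Big)^2\|D_v\|_F^2+\frac{2(v^Tu_j)^2|z_i|_2^2}{q^2}\bigg\}.
\]
The squared factor in the first term has expectation $1/q$ for $i\ne j$ and $2/q$ for $i=j$. Moreover $\|D_v\|_F^2\le3|v|_2^2$. Taking expectations over the actions, we get
\[
\E\|\Omega_v-\Omega_0\|_F^2\le\frac{81}{16}\cdot\frac{3n(n+1)+2n^2}q\,|v|_2^2\le\frac{81}2\cdot\frac{n^2|v|_2^2}q .
\]
Finally, the sum of the two divergences between $\mathcal N(0,\Omega_v)$ and $\mathcal N(0,\Omega_0)$ equals
\[
\tfrac12{\rm tr}\big[(\Omega_0^{-1}-\Omega_v^{-1})(\Omega_v-\Omega_0)\big]
=\tfrac12\big\|\Omega_0^{-1/2}(\Omega_v-\Omega_0)\Omega_v^{-1/2}\big\|_F^2\le50\,\|\Omega_v-\Omega_0\|_F^2 .
\]
The lemma follows by averaging over the actions.
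\end{proof}

\subsection*{Proof of Theorem \ref{th:lower}}

Let $k=\min\{s-1,\lfloor p/4\rfloor\}$. By \cite[Lemma 4.10]{Mas07}, there is a set $\mathcal W\subset\{0,1\}^p$ of vectors with exactly $k$ ones, with pairwise Hamming distances larger than $k/2$, and such that $\log|\mathcal W|\ge0.233\,k\log(p/k)$. For $d\ge d_0$, this gives
\[
\log|\mathcal W|\ge\max\{4\log2,\ c\,s\log(ed/s)\}.
\]
For $0<\delta\le1/100$, consider the vectors $v\in\delta k^{-1/2}\mathcal W$. They have norm $\delta$, and the corresponding parameters $\theta_v$ are at mutual distance larger than $R\delta/3$.

Suppose that each of the associated laws has divergence at most $\frac14\log|\mathcal W|$ from one common law. Fano's inequality \cite[Section 2.7]{Tsy09} then shows that, for any estimator, the average over $v$ of the probability of the event $|\hat T-\theta_v|_2\ge R\delta/6$ is at least
\begin{equation}\label{fano}
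1-\frac{\frac14\log|\mathcal W|+\log2}{\log|\mathcal W|}\ge\frac12 .
\end{equation}
For the on-policy family, (\ref{kl1}) allows us to take
\[
\delta^2=\min\Big\{10^{-4},\ \frac{\log|\mathcal W|}{16\,n}\Big\},
\]
which proves (\ref{low1}). For the laws $\bar P_v$, Lemma \ref{lem:kl} allows us to take
\[
\delta^2=\min\Big\{10^{-4},\ \frac{q\log|\mathcal W|}{8100\,n^2}\Big\}.
\]
The parameter $\theta_v$ does not depend on $G$. By (\ref{fano}) and (\ref{Ec}), there are thus $v$ and $G\in\mathcal E$ for which the probability of error is at least $1/2-1/8\ge1/4$. By Lemma \ref{lem:class}, the corresponding problem belongs to $\mathcal P_0$. Since $q\ge d/2$, we obtain the lower bound
\[
cR\min\Big\{1,\frac{\sqrt{d\,s\log(ed/s)}}n\Big\}.
\]
The larger of this bound and the one in (\ref{low1}) gives (\ref{low2}). The last statement of the theorem follows from Lemma \ref{lem:class}, and from $M^2=0$ in the on-policy family. \qed

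\subsection*{Proof of Theorem \ref{th:value}}

We use (\ref{hard}) with $v=0$ and $v=(\delta,0,\dots,0)$, where $\delta=\min\{1/100,\sqrt q/(130n)\}$. For $G\in\mathcal E$, both problems belong to $\mathcal P_1$, and $Q^\pi(e_2,e_2)$ equals $0$ and $R\delta/2$ respectively. By Lemma \ref{lem:kl}, $\mathcal K(\bar P_v,\bar P_0)\le1/8$. Pinsker's inequality then bounds the total variation distance by $1/4$. Hence any estimator makes an error of at least $R\delta/4$ with probability at least $3/8$, on average over the two mixtures. Subtracting the probability (\ref{Ec}) completes the proof. \qed

\end{document}
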